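\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[square]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def \p {\mathfrak p}
\def \Q {\mathbb Q}
\def \C {\mathbb C}
\def \Z {\mathbb Z}
\def \Ql {\mathbb Q_\ell}
\def \Kbar {\overline K}
\def \Gal {\operatorname{Gal}}
\def \Frob {\operatorname{Frob}}
\def \End {\operatorname{End}}
\def \Aut {\operatorname{Aut}}

\begin{document}

\title[A Short Proof of Sawin's Density Theorem]{A Short Proof of Sawin's Density Theorem for Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Sawin determined the density of the primes at which an abelian surface over a number field is ordinary, using the classification of Sato--Tate groups. We give a short proof of his result in which that classification is replaced by linear algebra on the exterior square of a four-dimensional space.
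\end{abstract}

\maketitle

The ordinary primes of an abelian surface have positive density, by Katz's adaptation of a method of Serre \citep[pp.~370--372]{ogus82}. The exact density was found by \citet{sawin16}. He first expressed it through the $\ell$-adic monodromy group (Theorem \ref{main} below), using measure theory on $\ell$-adic analytic groups. He then evaluated it (Theorem \ref{explicit}) by passing to the Sato--Tate group and going through the list of $52$ groups in \citep{fkrs}. We know of no other proof of the full result. Later work on certain abelian varieties \citep{clmpt} and K3 surfaces \citep{canlin} does without such a list, but relies on known cases of the Mumford--Tate conjecture. These two papers also report an unpublished manuscript of Sawin on K3 surfaces, which we have not seen.

We prove both theorems without determining the monodromy group. The main simplification is in the second theorem: if the surface has no CM factor, then a dimension count singles out one irreducible summand of $H^2$, and this summand deals with all components of the group at once. In the first theorem we keep the arithmetic part of Sawin's argument, including his comparison of two primes, and replace the analytic part by a minimal-dimension argument of the kind used for stationary measures since \citep{furstenberg63}. The one deep result we need is Faltings' theorem, on which the original proof also depends. Our two tools from linear algebra, the double centralizer theorem and Klein's description of the lines on the Pl\"ucker quadric, are classical. Corollary \ref{nocm} has a forerunner in Serre's argument for two-dimensional representations; see \citep[\S2]{fite24}.

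\vspace{10pt}

Throughout, $K$ is a number field, $A/K$ is an abelian surface, and $\ell$ is a prime. Write $\Gamma \subseteq GL_4(\Z_\ell)$ for the image of $\Gal(\Kbar/K)$ acting on $V=H^1(A_{\Kbar},\Ql)$, write $G$ for its Zariski closure, and write $G^0$ for the identity component of $G$. The components of $G$ are the cosets $\gamma G^0$ with $\gamma\in\Gamma$, so they are unaffected by extension of scalars. A polarization gives a symplectic form on $V$, which $G$ multiplies by a character $\chi$. Put
\[ W=\wedge^2V\otimes\chi^{-1}, \]
and let $t(g)$ be the trace of $g\in G$ on $W$. The space $W$ has dimension $6$, and the symplectic form provides a nonzero $G$-fixed vector in it.

\begin{theo}[Sawin]\label{main} The ordinary primes of $A$ have a natural density $\delta$, and $1-\delta$ is the fraction of the components of $G$ on which $t$ is constant. \end{theo}

\begin{proof} Discarding a set of density zero, we consider only primes $\p$ of good reduction with $K_\p=\Q_p$ and $p\neq\ell$. The geometric Frobenius satisfies $\chi(\Frob_\p)=p$, so $t(\Frob_\p)=a_\p/p$, where $a_\p$ is the middle coefficient of its characteristic polynomial on $V$. By Weil, $a_\p$ is an integer with $|a_\p|\leq 6p$, and by \citep[p.~238]{deligne69}, $\p$ is ordinary exactly when $p\nmid a_\p$. Thus $\p$ is non-ordinary exactly when $t(\Frob_\p)$ is an integer, and this integer then lies in $[-6,6]$.

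Let $X$ be the union of the components on which $t$ is constant; it is stable under conjugation. Chebotarev's theorem for the finite group $G/G^0$ shows that each value of $t$ on $X$ is attained by Frobenius elements of two different residue characteristics $p$ and $p'$. The value therefore lies in $\frac1p\Z\cap\frac1{p'}\Z=\Z$. So all primes with $\Frob_\p\in X$ are non-ordinary, and their density is the fraction in the statement.

Every other non-ordinary prime has its Frobenius in
\[ Z=\{g\in G\smallsetminus X : t(g)\in\{-6,-5,\dots,6\}\}, \]
a conjugation-invariant Zariski closed set with $\dim Z<\dim G$. We must show that such primes have density zero.

For $Y\subseteq G$ Zariski closed, let $\mu(Y)$ be the measure of $Y\cap\Gamma$ for the Haar probability measure on $\Gamma$. Choose an irreducible $Y$ of least dimension with $\mu(Y)>0$. The translates $\gamma Y$, for $\gamma\in\Gamma$, all have the same positive measure, and by minimality two distinct translates meet in a set of measure zero. Hence there are only finitely many. Their union is then closed and contains $\Gamma$, so it is $G$, and $\dim Y=\dim G$. This proves that $\mu(Z)=0$.

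Let $Z_n$ consist of the elements of $\Gamma$ that are congruent modulo $\ell^n$ to an element of $Z\cap\Gamma$. These sets decrease to the closed set $Z\cap\Gamma$, so their measures tend to $0$. By Chebotarev's theorem for $\Gamma$ modulo $\ell^n$, the measure of $Z_n$ is the density of the primes with $\Frob_\p\in Z_n$. Letting $n\to\infty$ finishes the proof. \end{proof}

From now on we fix embeddings of $\Kbar$ and $\Ql$ in $\C$ and extend scalars in $G$, $V$ and $W$ to $\C$, so that $V=H^1(A(\C),\Q)\otimes\C$. Endomorphisms, isogenies and simple factors are taken over $\Kbar$. A simple abelian variety $B$ \emph{has CM} if $\End(B)\otimes\Q$ is a field of degree $2\dim B$.

Applied over a large enough finite extension of $K$, Faltings' theorem \citep[Theorems 3 and 4]{faltings86} says that \emph{$V$ is a semisimple $G^0$-module whose commutant is $\End(A)\otimes\C$}. In particular $G^0$ is reductive, so $W$ is a semisimple $G^0$-module as well. We use one criterion for $t$ to be nonconstant.

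\begin{lem}\label{criterion} Let $U$ be a nontrivial irreducible $G^0$-submodule of $W$ that occurs with multiplicity one. If $g\in G$ and $gU=U$, then $t$ is nonconstant on $gG^0$. \end{lem}

\begin{proof} Let $U'$ be the $G^0$-stable complement of $U$. By Schur's lemma, the commutant of $G^0$ in $\End(W)$ preserves $U'$ and acts on $U$ by scalars. So, by the double centralizer theorem, some linear combination $\sum c_ih_i$ with $h_i\in G^0$ acts as $g^{-1}$ on $U$ and as $0$ on $U'$. Since $U'$ contains a nonzero fixed vector, $\sum c_i=0$. But $\sum c_i\,t(gh_i)=\dim U\neq0$, so the numbers $t(gh_i)$ are not all equal. \end{proof}

Together with Theorem \ref{main}, this gives:

\begin{cor}\label{nocm} If no simple factor of $A$ has CM, then $\delta=1$. \end{cor}

\begin{proof} First, $G^0$ stabilizes no line in $V$. Otherwise it would stabilize a line in $H^1(B(\C),\C)$ for some simple factor $B$. Put $D=\End(B)\otimes\Q$. By Faltings' theorem, $D\otimes\C$ would contain a projector of rank one. Now $H^1(B(\C),\Q)$ is free, of rank $r$ say, over the division algebra $D$, and $D\otimes\C$ is a product of copies of $M_d(\C)$, where $d^2$ is the dimension of $D$ over its center. Every element of $D\otimes\C$ thus acts with rank divisible by $rd$. So $r=d=1$ and $B$ has CM, a contradiction.

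Decompose $W$ into irreducible $G^0$-modules, one of which is a fixed line. The summands are not all lines. If they were, then $G^0$ would be solvable, because the kernel of its action on $\wedge^2V$ lies in $\{\pm1\}$, and it would stabilize a line in $V$ by the Lie--Kolchin theorem.

Nor can a summand $P$ have dimension $2$. To see this, view $P$ inside $\wedge^2V$ and consider the quadratic form $\omega\mapsto\omega\wedge\omega$ on it. If this form is nonzero, it has one or two isotropic lines. The connected group $G^0$ stabilizes each of them, contrary to irreducibility. If the form is zero, a basis $\omega_1,\omega_2$ of $P$ consists of decomposable bivectors with $\omega_1\wedge\omega_2=0$, so the two corresponding planes in $V$ meet in a line. This line is $\{v\in V: v\wedge P=0\}$, so it is $G^0$-stable, which we have ruled out.

Hence some summand $U$ has dimension at least $3$. As $3+3+1>6$, all the others are lines. So $U$ has multiplicity one and is the only irreducible $G^0$-submodule of its dimension. Since $G^0$ is normal in $G$, we get $gU=U$ for every $g\in G$. By Lemma \ref{criterion}, $t$ is nonconstant on every component, and Theorem \ref{main} gives $\delta=1$. \end{proof}

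It remains to treat the surfaces that have a CM factor. The complete answer is as follows.

\begin{theo}[Sawin]\label{explicit} The density $\delta$ of the ordinary primes of $A$ is given by these rules.

\begin{itemize}

\item If no simple factor of $A$ has CM, then $\delta=1$.

\item If $A$ is isogenous to a product $E_1\times E_2$ of elliptic curves, and $F_i=\End(E_i)\otimes\Q$, then
\[ \delta=\frac1{[KF_1F_2:K]}. \]
When just one of the curves has CM, this is $1$ or $1/2$ according as $K$ does or does not contain its CM field.

\item If $A$ is simple\footnote{The corresponding clause of \citep{sawin16} speaks of a ``CM abelian surface'', as distinct from the products of elliptic curves covered by its other clauses.} and has CM, and $F/K$ is the minimal field of definition of its endomorphisms, then
\[ \delta=\frac1{[F:K]}. \]

\end{itemize}

In every case $\delta\in\{1,1/2,1/4\}$.
\end{theo}

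\begin{proof} The first rule is Corollary \ref{nocm}, which also covers a product of two curves without CM. Two cases are left.

\emph{Case of a product in which $E_1$ has CM.} The surface is ordinary at a prime $\p$ of good reduction exactly when both curves are ordinary at a place of $\Kbar$ above $\p$. If $E_2$ does not have CM, its image in $A_{\Kbar}$ is the only elliptic subvariety without CM, and so it is defined over $K$. We may then take $E_2$ over $K$, and Corollary \ref{nocm} for $E_2\times E_2$ shows that $E_2$ is ordinary outside a set of primes of density zero.

If $E_i$ has CM, Deuring's criterion says that its reduction at a place above $p$ is ordinary exactly when $p$ splits in $F_i$ \citep[Chapter 13, Theorem 12]{lang87}. When $K_\p=\Q_p$, this means that $\p$ splits completely in $KF_i$. So, up to a set of density zero, the ordinary primes of $A$ are those that split completely in $KF_1F_2$. This extension of $K$ is Galois of degree $1$, $2$ or $4$, and the second rule follows.

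\emph{Case of a simple surface with CM.} Here $D=\End(A)\otimes\Q$ is a quartic CM field, and the Rosati involution is its complex conjugation $c$ \citep[\S\S21--22]{mumford70}. Identify $H^1(A(\C),\Q)$ with $D$ as a $D$-module. Then $V$ is the sum of four eigenlines $V_\tau$, indexed by the embeddings $\tau\colon D\to\C$. Name these embeddings $\alpha,\beta,\bar\alpha,\bar\beta$ so that $H^{1,0}=V_\alpha\oplus V_\beta$. By Faltings' theorem, $G^0$ acts on the four lines through distinct characters $\psi_\tau$. The symplectic form pairs $V_\tau$ with $V_{\bar\tau}$, so $\psi_\tau\psi_{\bar\tau}=\chi$.

Accordingly $W$ is the sum of six lines, indexed by the pairs $\{\tau,\tau'\}$, with characters $\psi_\tau\psi_{\tau'}\chi^{-1}$. The two pairs $\{\tau,\bar\tau\}$ give the trivial character. The other four pairs are the CM types of $D$.

The group $\Gamma$ acts on $D$ by conjugation, through the Galois action on endomorphisms, while $G^0$ centralizes $D$. This gives a surjection
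\[ G/G^0\longrightarrow\Gal(F/K)\subseteq\Aut(D), \]
and shows that $[F:K]$ divides $4$. An element $g\in G$ with image $\sigma$ sends $V_\tau$ to $V_{\tau\sigma^{-1}}$ and permutes the six lines correspondingly. By Theorem \ref{main}, it is enough to prove that $t$ is nonconstant on $gG^0$ exactly when $\sigma=1$.

Suppose $\sigma=1$. Then $g$ stabilizes the line indexed by $\{\alpha,\beta\}$. Since the $\psi_\tau$ are distinct, the character $u$ of this line differs from those of the four pairs that share one element with $\{\alpha,\beta\}$; in particular $u\neq1$. The last pair $\{\bar\alpha,\bar\beta\}$ has character $u^{-1}$, and $u^{-1}\neq u$ because $G^0$ is connected. So Lemma \ref{criterion} applies, and $t$ is nonconstant on $gG^0$.

Suppose $\sigma\neq1$. We claim that $\sigma$ stabilizes no CM type. If it did, it would interchange the two members of that type, since it fixes no embedding. As $\sigma$ commutes with $c$, one of $\sigma$ and $\sigma c$ would then interchange $\alpha$ and $\beta$; call it $\rho$. As a linear map of $D=H^1(A(\C),\Q)$, this $\rho$ preserves the Hodge decomposition, so it comes from $\End(A)\otimes\Q$ and is multiplication by an element of $D$. Since $\rho(1)=1$, it is the identity, which is absurd. This proves the claim.

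For $h\in G^0$, it follows that $gh$ moves each of the four lines indexed by CM types. Only the other two lines can contribute to $t(gh)$, and $h$ acts trivially on them. Hence $t(gh)=t(g)$, as required. \end{proof}

Sawin's corollary that $\delta=1$ whenever $G$ is connected also follows: Theorem \ref{main} then gives $\delta\in\{0,1\}$, and Theorem \ref{explicit} excludes $0$.

\end{document}
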